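\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\title{Agnostic Estimation of Mean and Covariance by Cumulative Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai, Rao and Vempala showed that the mean of a distribution on $\R^n$ can be estimated in polynomial time, from a nearly linear number of samples, when an $\eta$ fraction of them is malicious. We give a short proof of their theorem, for Gaussians and for distributions with bounded fourth moments, without the factor $\sqrt{\log n}$ in the error. The estimator computes $n$ top eigenvectors and averages $n$ weighted means. Each noise point is handled separately, by comparing a sum with $\int_0^\infty e^{-z}\,dz$. There is no recursion, pruning phase, stopping rule or exhaustive search. For a spherical Gaussian the error is the optimal $O(\eta)$, with neither $\eta$ nor the variance known. Their covariance theorem follows as a corollary.
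\end{abstract}

\section{Introduction}

One bad observation can ruin a sample mean. On the line the remedy is to use the median, but in $\R^n$ its easily computed analogues, the coordinate-wise and geometric medians, lose a factor $\sqrt n$. Lai, Rao and Vempala \cite{LRV16} and, independently, Diakonikolas et al.\ \cite{DKK16} showed that efficient algorithms need not pay this price. The first of these papers studies the following question.

\paragraph{Problem 1 [Mean and Covariance]} \emph{Each point of an iid sample from an unknown distribution is handed to an adversary with probability $\eta$. Recover the mean and covariance of the distribution from the resulting data.}

\medskip
For $N(\mu,\sigma^2I)$, the main theorem of \cite{LRV16} gives error $O(\eta\sigma\sqrt{\log n})$. We know of three kinds of argument for bounds of this type.

The original one is recursive. It damps outliers, splits the space into two halves by principal components, bounds the middle eigenvalue through the trace, and estimates the mean in the lower half. It then starts over in the upper half with fresh samples, and each of the $\log n$ levels adds to the error. Bateni, Minasyan and Dalalyan \cite{BMD22} avoid the fresh samples but keep the recursion and the logarithm.

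The second is filtering \cite{DKK16,DKK17,DK23}, which repeatedly downweights points that are extreme along the top eigenvector. Its simplest analyses known to us use regret bounds \cite{HLZ20,ZJS22}; see \cite{ORT26} for a recent treatment. They prune the data to a bounded diameter, choose a step size from that diameter, and use a projection or an invariant to ensure that only $O(\eta)$ of the weight is removed. For Gaussians the error is $O(\eta\sigma\sqrt{\log(1/\eta)})$. This does not imply the theorem of \cite{LRV16}, since it is larger when $\eta=n^{-\omega(1)}$.

The third attains $O(\eta\sigma)$ \cite{DKK18,DKPP23}. It filters along $\Theta(\log(1/\eta))$ directions at once, using tail bounds for quadratic forms, and finishes with an exhaustive search in a subspace of that dimension.

Here we obtain $O(\eta\sigma)$ from a single loop of fixed length. The deterministic analysis consists of Lemmas~\ref{lem:point} and~\ref{lem:main} and takes about half a page. It uses no induction, no bound on the size of the outliers, and no comparison between the good and bad weight removed. The same two lemmas cover non-spherical Gaussians and heavy tails.

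\paragraph{Model.} Let $\D$ have mean $\mu\in\R^n$ and covariance $\Sigma$. Draw $m$ independent points from $\D$ and mark each one independently with probability $\eta$. An adversary, who sees everything, replaces the marked points by arbitrary ones. We call the resulting multiset $S$ a sample from $\D_\eta$. This is the model of \cite{LRV16}, with the adversary explicitly allowed to be adaptive. As in that paper, $\eta$ is less than a universal constant. We may assume the same of the accuracy parameter $\eps$, at the cost of a constant factor in $m$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm.

\subsection{Main results}

Below, $m=\lceil Cn\log(n/\eps)/\eps^2\rceil$. \emph{With high probability} means with probability at least $1-(\eps/n)^{c}$, where $c$ is any prescribed constant and $C$ is large enough in terms of $c$.

\begin{theorem}[Gaussian mean]\label{thm:gauss}
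Let $\D=N(\mu,\Sigma)$. Given only $m$ samples from $\D_\eta$, one can compute in time $\poly(n,1/\eps)$ a vector $\muhat$ such that, with high probability,
\[
\|\muhat-\mu\|=
\begin{cases}
O(\eta+\eps)\,\sigma & \text{if }\Sigma=\sigma^2I,\\
O(\eta^{1/2}+\eps)\,\|\Sigma\|^{1/2} & \text{for every }\Sigma.
\end{cases}
\]
\end{theorem}

The algorithm is not told which case holds.

\begin{theorem}[General mean]\label{thm:general}
Suppose that $\Sigma\preceq\sigma^2I$ and that $\E_{\D}(u^\top(x-\mu))^4\le C_4\sigma^4$ for all unit vectors $u$, where $C_4\ge1$. Given $\eta$, $\eps$ and $m$ samples from $\D_\eta$, one can compute in time $\poly(n,1/\eps)$ a vector $\muhat$ such that, with high probability,
\[
\|\muhat-\mu\|=
\begin{cases}
O\big(C_4^{1/4}(\eta+\eps)^{3/4}\big)\,\sigma & \text{if }\Sigma=\sigma^2I,\\
O\big(\eta^{1/2}+C_4^{1/4}(\eta+\eps)^{3/4}\big)\,\sigma & \text{in general}.
\end{cases}
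\]
\end{theorem}

In \cite{LRV16}, $\D$ has \emph{bounded fourth moments} with constant $C_4$ if $\E(u^\top(x-\mu))^4\le C_4(u^\top\Sigma u)^2$ for all $u$. This implies our hypothesis with $\sigma^2=\|\Sigma\|$. So the two statements contain Theorems 1.1 and 1.3 of \cite{LRV16}, with a factor $\sqrt{\log n}$ removed from the error and a factor $\log n$ from the sample size. Their Theorem 1.5 improves in the same way.

\begin{theorem}[Covariance estimation]\label{thm:cov}
Let $\D$ be the image of a $4$-wise independent distribution under an unknown invertible affine map. Suppose that, for $x\sim\D$, both $x$ and $(x-\mu)(x-\mu)^\top$ have bounded fourth moments, with constants $C_4,C_{4,2}\ge1$. Given $\eta$, $\eps$ and $O(n^2\log(n/\eps)/\eps^2)$ samples from $\D_\eta$, one can compute in time $\poly(n,1/\eps)$ a matrix $\widehat\Sigma$ such that, with high probability,
\[
\|\widehat\Sigma-\Sigma\|_F=O\big(\eta^{1/2}+C_{4,2}^{1/4}(\eta+\eps)^{3/4}\big)\,C_4^{1/2}\|\Sigma\|.
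\]
\end{theorem}

These dimension-free rates in $\eta$ are known \cite{DKK17,DKK18,DKP20,DKPP23,ORT26}; our contribution is the estimator and its proof. The only results we quote are the VC inequality and Bernstein's inequality, for scalars and, in Theorem~\ref{thm:general}, for matrices. We do not revisit the operator-norm and ICA results of \cite{LRV16}.

\section{Main Ideas}\label{sec:ideas}

Think of $\D=N(0,I)$. We keep a list of unit vectors $v_1,\dots,v_t$, beginning with the standard basis. The \emph{score} of a point is its squared distance from the median along $v_j$, averaged over the list. Its weight decays exponentially in the score. Each round appends the direction in which the weighted sample has the most excess variance.

Because the score is an average, a typical Gaussian point has score $O(1)$ whatever the list is. Now take an arbitrary point $x$. In round $t$ it contributes $(v_{t+1}^\top x)^2$, times its weight, to the variance along the new direction. But the same quantity $(v_{t+1}^\top x)^2$ then enters its score. So its contributions, averaged over the rounds, form a Riemann sum for the integral of a decaying exponential, and this is $O(1)$. No step of the sum is too long, even for a very distant point, because the standard basis has already put $\|x\|^2$ into the score. In an average round the noise therefore adds only $O(\eta)$ to the variance in its worst direction. By Cauchy--Schwarz it moves the mean by $O(\sqrt{\eta\cdot\eta})$.

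The weights remove a constant fraction of the Gaussian mass, far more than a filter may. This does no harm, because a Gaussian density times a Gaussian weight is again Gaussian. Its mean hardly moves, and its covariance shrinks to an explicit matrix $R_t$. We subtract $R_t$ when measuring excess variance. For general distributions there is no such formula, so we just discard the few highest scores.

Several ingredients are borrowed. Gaussian damping, in its spherical form, and the quantile estimate of scale are taken from \cite{LRV16}; our first round is essentially their outlier damping step. Scoring by deviations from projected medians goes back to Stahel and Donoho \cite{Sta81,Don82}. Reweighting along top eigenvectors is the idea of the filter, and exponential weights in a cumulative loss underlie its multiplicative weights form, which also takes $O(n)$ rounds \cite{HLZ20}. The first half of the proof of Lemma~\ref{lem:main} is the usual argument that a shifted mean shows up in the covariance \cite{DKK16,LRV16}. A fixed reference covariance is subtracted in \cite{BMD22,ORT26}, and the latter also averages iterates. Comparisons like Lemma~\ref{lem:point} are familiar from adaptive step sizes in online learning \cite{DHS11}, and the Fourier identity in Lemma~\ref{lem:uniform} is the one behind random features \cite{RR07}. What we have not seen before is the use of a point-by-point bound in place of the filter's accounting, together with the changing correction $R_t$ that lets one direction per round reach error $O(\eta)$.

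\subsection{Algorithms}

The $p$-quantile of $m$ numbers is the $\lceil pm\rceil$-th smallest, and $\Phi$ is the standard normal distribution function. For unit vectors $v_1,\dots,v_t$, let $a_j$ be the median ($1/2$-quantile) of $\{v_j^\top x:x\in S\}$, and define the score
\[
q_t(x)=\frac1t\sum_{j\le t}(v_j^\top x-a_j)^2 .
\]

\subsubsection{Outlier Removal}

Each routine returns weights $w_t:S\to[0,1]$ and a matrix $R_t$. The first serves for Theorem~\ref{thm:gauss} and the second for Theorem~\ref{thm:general}.

\begin{framed}
\noindent\textbf{Algorithm 1:} \textsc{Damp}
\begin{enumerate}
\item For $j\le t$, let $s_j$ be the $\Phi(1)$-quantile of $\{v_j^\top x-a_j:x\in S\}$.
\item Put $r_t=\frac1t\sum_{j\le t}s_j^2$ and $M_t=\frac1t\sum_{j\le t}v_jv_j^\top$.
\item Return $w_t(x)=e^{-q_t(x)/(2r_t)}$ and $R_t=r_t(I+M_t)^{-1}$.
\end{enumerate}
\end{framed}

\begin{framed}
\noindent\textbf{Algorithm 2:} \textsc{Trim}
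\begin{enumerate}
\item Set $w_t=0$ on the $\lceil3(\eta+\eps)m\rceil$ points with largest $q_t$, and $w_t=1$ on the rest.
\item Return $w_t$ and $R_t=0$.
\end{enumerate}
\end{framed}

\subsubsection{Main Algorithm}

\begin{framed}
\noindent\textbf{Algorithm 3:} \textsc{CumulativeMean}$(S)$
\begin{enumerate}
\item Let $v_1,\dots,v_n$ be the standard basis.
\item For $t=n,\dots,2n-1$:
\begin{enumerate}
\item Obtain $w_t$ and $R_t$ from \textsc{Damp} or \textsc{Trim}.
\item Let $\mu_t$ and $\Sigma_t$ be the mean and covariance of $S$ under the probabilities $p_t(x)=w_t(x)/\sum_{x'\in S}w_t(x')$.
\item Let $v_{t+1}$ be a unit vector maximizing $v^\top(\Sigma_t-R_t)v$.
\end{enumerate}
\item Return $\muhat=\frac1n\sum_{t=n}^{2n-1}\mu_t$.
\end{enumerate}
\end{framed}

If \textsc{Damp} finds $r_n=0$, we return $(a_1,\dots,a_n)$ instead. A round takes one eigenvector computation and $\poly(m,n)$ arithmetic operations, so the running time is as claimed.

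\section{Mean Estimation: Theorem~\ref{thm:gauss} and Theorem~\ref{thm:general}}

Set
\[
\delta=\eta+\eps,\qquad \nu=2\eta+3\eps^2,\qquad\text{so that }\nu+\eps\le2\delta .
\]
Throughout, $\delta$ is smaller than a suitable universal constant. For a vector or matrix, $O(\cdot)$ bounds its norm.

We begin with two facts about the sample. A sum $X$ of $m$ independent indicators, each of mean at most $\eta+\eps^2$, has $\E e^X\le e^{2(\eta+\eps^2)m}$. Hence
\begin{equation}\label{eq:count}
\Pr(X>\nu m)\le e^{-\eps^2m}.
\end{equation}
In particular, with high probability the number $k$ of unmarked points is at least $(1-\nu)m$. Given the marks, these points are iid from $\D$. The VC inequality \cite[Theorem 12.5]{DGL96} says that, except with probability $8(k+1)^{n+1}e^{-k\eps^2/32}$, their frequency in every halfspace is within $\eps$ of its probability. So with high probability
\begin{equation}\label{eq:vc}
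\left|\frac{|S\cap\mathcal H|}{m}-\D(\mathcal H)\right|\le2\delta\qquad\text{for every open or closed halfspace }\mathcal H .
\end{equation}

If $\Sigma=0$, all but $\nu m$ points equal $\mu$ and both versions of the algorithm return $\mu$. Otherwise, since the algorithm commutes with translation and scaling, we take $\mu=0$, with $\|\Sigma\|=1$ in Theorem~\ref{thm:gauss} and $\sigma=1$ in Theorem~\ref{thm:general}.

\subsection{Proof of Theorem~\ref{thm:gauss}}

The first lemma limits what one point can do over the whole run.

\begin{lemma}[One point]\label{lem:point}
For $x\in\R^n$ let $Q_t(x)=\sum_{j\le t}(v_j^\top x)^2$. Then for every $L>0$,
\[
\sum_{t=n}^{2n-1}(v_{t+1}^\top x)^2\,e^{-Q_t(x)/L}\le2L .
\]
\end{lemma}

\begin{proof}
We have $Q_{t+1}-Q_t=(v_{t+1}^\top x)^2\le\|x\|^2=Q_n\le Q_t$, so $Q_{t+1}\le2Q_t$. The $t$-th term is therefore at most $\int_{Q_t}^{Q_{t+1}}e^{-z/(2L)}\,dz$, and these integrals sum to at most $2L$.
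\end{proof}

Two more lemmas are needed; their proofs follow that of the theorem. The first is deterministic. Its hypotheses say that enough weight survives, that high scores get low weight, and that the weighted good points have the expected moments.

\begin{lemma}[Error bound]\label{lem:main}
Let $S=S_G\cup S_N$ be a partition with $|S_N|\le\nu m$, where $\nu\le1/8$. Suppose there are $\alpha,\beta,\rho>0$ and $\kappa\in\R$ such that in every round $t$:
\begin{enumerate}
\item[(a)] $\sum_{x\in S}w_t(x)\ge m/2$;
\item[(b)] $a_j^2\le\rho$ for $j\le t$, and $w_t(x)\le e^{1-q_t(x)/\rho}$ for $x\in S$;
\item[(c)] $\big\|\sum_{S_G}p_t(x)\,x\big\|\le\alpha$ and $\big\|\sum_{S_G}p_t(x)\,xx^\top-R_t-\kappa I\big\|\le\beta$.
\end{enumerate}
Then $\|\muhat\|^2=O(\alpha^2+\nu\beta+\nu^2\rho)$.
\end{lemma}

The second lets us use the same sample in all rounds.

\begin{lemma}[Damped moments]\label{lem:uniform}
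Let $y,y_1,\dots,y_k$ be independent $N(0,I)$ vectors in $\R^n$, with $k\ge m/2$. Write $\Delta f=\frac1k\sum_if(y_i)-\E f(y)$. With high probability,
\[
\Big|\Delta\big[e^{-\|Ky-b\|^2/2}\,(u^\top y)^d\big]\Big|\le5\eps\,(1+\|K\|_F)
\]
for all matrices $K$ with $n$ columns, all vectors $b$, all unit vectors $u$ and all $d\in\{0,1,2\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Run the algorithm with \textsc{Damp}. Let $S_N$ be the adversary's points, and write the others as $S_G=\{Ay_1,\dots,Ay_k\}$, with $A=\Sigma^{1/2}$ and the $y_i$ as in Lemma~\ref{lem:uniform}. We check (a)--(c) in round $t$.

Let $\sigma_j=\|Av_j\|\le1$ be the standard deviation of $\D$ along $v_j$. By \eqref{eq:vc}, for $p\in\{1/2,\Phi(1)\}$ the $p$-quantile of $S$ along $v_j$ lies between $\sigma_j\Phi^{-1}(p-2\delta)$ and $\sigma_j\Phi^{-1}(p+2\delta)$. Thus
\begin{equation}\label{eq:quant}
a_j=O(\delta)\,\sigma_j,\qquad s_j=(1+O(\delta))\,\sigma_j .
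\end{equation}
Since $\sum_{j\le n}\sigma_j^2=\Tr\Sigma>0$, we get $0<r_t\le3/2$. So (b) holds with $\rho=3$.

Let $K$ have rows $v_j^\top A/\sqrt{t\,r_t}$ and let $b$ have entries $a_j/\sqrt{t\,r_t}$, for $j\le t$. Then, using \eqref{eq:quant},
\[
w_t(Ay)=e^{-\|Ky-b\|^2/2},\qquad\|K\|_F^2=1+O(\delta),\qquad\|b\|=O(\delta).
\]
By Jensen's inequality, $Z:=\E\,e^{-\|Ky-b\|^2/2}\ge e^{-(\|K\|_F^2+\|b\|^2)/2}\ge0.6$. Completing the square, this weight times the $N(0,I)$ density equals $Z$ times the density of
\[
N(HK^\top b,\,H),\qquad\text{where }H=(I+K^\top K)^{-1}\preceq I .
\]
The mean $HK^\top b$ is $O(\delta)$. As $k/m=1-O(\delta)$, Lemma~\ref{lem:uniform} gives
\[
\frac1m\sum_{S_G}w_t(x)=Z+O(\delta),\qquad
\frac1m\sum_{S_G}w_t(x)\,x=O(\delta),\qquad
\frac1m\sum_{S_G}w_t(x)\,xx^\top=Z\,AHA+O(\delta).
\]
Including $S_N$ changes the first quantity by at most $\nu$. So (a) holds, and (c) holds with
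\[
\kappa=0,\qquad\alpha=O(\delta),\qquad\beta=\max_t\|AHA-R_t\|+O(\delta).
\]

For any $\Sigma$, both $AHA$ and $R_t$ have norm at most $3/2$. Hence $\beta=O(1)$, and Lemma~\ref{lem:main} gives $\|\muhat\|^2=O(\delta^2+\nu)=O(\eta+\eps^2)$.

If $\Sigma=I$, then $A=I$, $r_t=1+O(\delta)$ and $K^\top K=M_t/r_t$. So $H=r_t(r_tI+M_t)^{-1}=R_t+O(\delta)$. Hence $\beta=O(\delta)$, and Lemma~\ref{lem:main} gives $\|\muhat\|^2=O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $t$ and put $B=\sum_{S_N}p_t(x)\,xx^\top$. By (a), $p_t\le2w_t/m\le2/m$, so $S_N$ has probability at most $2\nu$. Cauchy--Schwarz in each direction gives $\|\sum_{S_N}p_t(x)\,x\|^2\le2\nu\|B\|$, and therefore
\[
\|\mu_t\|^2\le2\alpha^2+4\nu\|B\| .
\]
By (c), $\Sigma_t-R_t-\kappa I$ is within $\beta$ of $B-\mu_t\mu_t^\top$. So $v_{t+1}$ maximizes the quadratic form of the latter matrix up to an additive $2\beta$, which implies
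\[
v_{t+1}^\top Bv_{t+1}\ge\|B\|-\|\mu_t\|^2-2\beta .
\]
Eliminating $\|B\|$ and using $4\nu\le1/2$, we obtain
\begin{equation}\label{eq:round}
\|\mu_t\|^2\le4\alpha^2+16\nu\beta+\frac{16\nu}{m}\sum_{x\in S_N}w_t(x)\,(v_{t+1}^\top x)^2 .
\end{equation}

By (b), $Q_t(x)\le2t\,(q_t(x)+\rho)\le4n\,(q_t(x)+\rho)$, and so $w_t(x)\le e^{2-Q_t(x)/(4n\rho)}$. Lemma~\ref{lem:point} with $L=4n\rho$ now shows that every $x\in S$ satisfies
\[
\frac1n\sum_{t=n}^{2n-1}w_t(x)\,(v_{t+1}^\top x)^2\le8e^2\rho .
\]
Averaging \eqref{eq:round} over $t$ gives $\|\muhat\|^2\le\frac1n\sum_t\|\mu_t\|^2\le4\alpha^2+16\nu\beta+128e^2\nu^2\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
For a standard Gaussian vector $g$,
\[
e^{-\|Ky-b\|^2/2}=\E_g\big[e^{-\im g^\top b}\,e^{\im(K^\top g)^\top y}\big]\qquad\text{and}\qquad\E\|K^\top g\|\le\|K\|_F .
\]
So it suffices to show that $f(y)=e^{\im\xi^\top y}(u^\top y)^d$ satisfies $|\Delta f|\le5\eps(1+\|\xi\|)$ for all $\xi,u,d$. This family has only $2n$ real parameters, and a net suffices.

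Suppose first that $\|\xi\|\le1/\eps$. As a function of $(\xi,u)$, the value $f(y)$ has Lipschitz constant $O((1+\|y\|)^3)$, whose mean is $O(n^{3/2})$. By Markov's inequality, $\Delta f$ is then $L_0$-Lipschitz with high probability, for a fixed $L_0=\poly(n/\eps)$. Take an $(\eps/L_0)$-net of the pairs $(\xi,u)$, of size $(n/\eps)^{O(n)}$. Since $|f|\le1+(u^\top y)^2$, the real and imaginary parts of $f$ have subexponential norm $O(1)$. For such variables Bernstein's inequality \cite[Section 2.8]{Ver18} gives $\Pr(|\Delta f|>\eps)\le4e^{-\Omega(\eps^2k)}$. By a union bound over the net, with high probability $|\Delta f|\le2\eps$ whenever $\|\xi\|\le1/\eps$.

For $\|\xi\|>1/\eps$, use $|f|\le1+(u^\top y)^2$ and the case $\xi=0$, $d=2$. They give $|\Delta f|\le4+2\eps\le5\eps\|\xi\|$.
\end{proof}

\subsection{Distributions with Bounded Fourth Moments}

Now let $\D$ be as in Theorem~\ref{thm:general}, and put $\tau=\sqrt{C_4/\delta}\ge1$. Call $x$ \emph{long} if $\|x\|^2>\sqrt{C_4}\,n/\eps$. Cauchy--Schwarz gives $\E\|x\|^4\le C_4n^2$, so a point from $\D$ is long with probability at most $\eps^2$. For the analysis only, let $S_G$ consist of the unmarked points that are not long, and let $S_N$ be the rest. By \eqref{eq:count}, $|S_N|\le\nu m$ with high probability.

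We need to know that no small part of $S_G$ matters much. This is the standard property called resilience or stability \cite{SCV18,DKP20}, and we include a proof.

\begin{lemma}[Small subsets]\label{lem:small}
With high probability, every $T\subseteq S_G$ with $|T|\le4\delta m$ satisfies
\[
\frac1m\sum_{T}xx^\top=O(\delta\tau),\qquad
\frac1m\sum_{S_G\setminus T}x=O(\delta\sqrt\tau),\qquad
\frac1m\sum_{S_G\setminus T}xx^\top=\Sigma+O(\delta\tau).
\]
\end{lemma}

\begin{proof}
For $x\sim\D$, let $\bar x=0$ if $x$ is long and $\bar x=x$ otherwise. By Cauchy--Schwarz, $\|\E\bar x\|\le\eps$ and $\|\E\bar x\bar x^\top-\Sigma\|\le\sqrt{C_4}\,\eps$, and also $\E\|x\|^2(u^\top x)^2\le C_4n$ for unit $u$.

We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12} in the following form. Let $Y$ be a random matrix with at most $n$ rows and columns, with $\|Y\|\le L$ and $\|\E YY^\top\|,\|\E Y^\top Y\|\le V$. If $s\le V/L$, the average of $k$ independent copies is within $s$ of $\E Y$ except with probability $2ne^{-ks^2/(4V)}$. Apply it with
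\[
\begin{array}{llll}
Y=\bar x, & L=C_4^{1/4}\sqrt{n/\eps}, & V=\sqrt{C_4}\,n, & s=C_4^{1/4}\eps\le\delta\sqrt\tau;\\[3pt]
Y=\bar x\bar x^\top, & L=\sqrt{C_4}\,n/\eps, & V=C_4n, & s=\sqrt{C_4}\,\eps\le\delta\tau .
\end{array}
\]
In both cases $s^2/V=\eps^2/n$. Since $k/m=1-O(\delta)$, with high probability
\begin{equation}\label{eq:whole}
\frac1m\sum_{S_G}x=O(\delta\sqrt\tau),\qquad\frac1m\sum_{S_G}xx^\top=\Sigma+O(\delta\tau).
\end{equation}

Let $u$ be any unit vector. The set $\{x:(u^\top x)^2>z\}$ is a union of two halfspaces. By \eqref{eq:vc} and $\nu\le2\delta$, the number of points of $S_G$ in it, divided by $m$, is at least its probability minus $8\delta$. Integrate over $0\le z\le\tau$, and use $\min(z,\tau)\ge z-z^2/\tau$ and $C_4/\tau=\delta\tau$:
\[
\frac1m\sum_{S_G}\min\big((u^\top x)^2,\tau\big)\ge\E\min\big((u^\top x)^2,\tau\big)-8\delta\tau\ge u^\top\Sigma u-9\delta\tau .
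\]
Subtracting this from \eqref{eq:whole} gives $\frac1m\sum_{S_G}((u^\top x)^2-\tau)_+=O(\delta\tau)$. Hence
\[
\frac1m\sum_T(u^\top x)^2\le4\delta\tau+O(\delta\tau),
\]
which is the first claim. Cauchy--Schwarz then gives $\frac1m\sum_Tx=O(\delta\sqrt\tau)$. The other two claims follow by subtraction from \eqref{eq:whole}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Run the algorithm with \textsc{Trim}. At most $4\delta m$ points are discarded in a round, so condition (a) of Lemma~\ref{lem:main} holds. Chebyshev's inequality and \eqref{eq:vc} give $|a_j|\le2$.

Let $T$ be the set of points of $S_G$ discarded in round $t$. Since $|S_N|\le2\delta m$, we have $\delta m\le|T|\le4\delta m$. The score of any surviving point is at most the average score on $T$, and by Lemma~\ref{lem:small} this is
\[
\frac1{|T|}\sum_{x\in T}q_t(x)\le\frac2{|T|}\Big\|\sum_{T}xx^\top\Big\|+8=O(\tau).
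\]
So (b) holds with $\rho=O(\tau)$. The survivors all have the same probability $p_t=(1+O(\delta))/m$. Thus Lemma~\ref{lem:small} also gives (c), with $\kappa=1$, $\alpha=O(\delta\sqrt\tau)$ and $\beta=\|\Sigma-I\|+O(\delta\tau)$. By Lemma~\ref{lem:main},
\[
\|\muhat\|^2=O\big(\delta^2\tau+\nu\|\Sigma-I\|\big)=O\big(C_4^{1/2}\delta^{3/2}+\eta\|\Sigma-I\|\big).
\]
Here $\|\Sigma-I\|$ is $0$ in the spherical case and at most $1$ in general. \qed

\section{Covariance Estimation}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
We use the reduction of \cite{LRV16}. Split the sample into pairs $(x,x')$ and form $Y=\frac12(x-x')(x-x')^\top\in\R^{n^2}$. An unmarked pair has $\E Y=\Sigma$, and the pairs contain marked points independently, with probability $2\eta-\eta^2$. It suffices to check that $Y$ satisfies the hypothesis of Theorem~\ref{thm:general} with $\sigma=3C_4^{1/2}\|\Sigma\|$ and with $C_{4,2}$ in place of $C_4$.

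Take $\mu=0$. As $Y$ is symmetric, we need only test it against symmetric matrices $U$ with $\|U\|_F\le1$. With $h(x)=x^\top Ux-\Tr(U\Sigma)$,
\begin{equation}\label{eq:pair}
\langle U,Y-\Sigma\rangle=\tfrac12h(x)+\tfrac12h(x')-x^\top Ux' .
\end{equation}
Write $x=Az$, where $A$ is injective and the $z_i$ are $4$-wise independent with mean $0$ and variance $1$. Each $z_i$ is a linear function of $x$, so $\E z_i^4\le C_4$. The matrix $W=A^\top UA$ has $\|W\|_F\le\|\Sigma\|$, and
\[
h=\sum_iW_{ii}(z_i^2-1)+2\sum_{i<j}W_{ij}z_iz_j
\]
is a sum of uncorrelated terms. Hence $\E h^2\le2C_4\|\Sigma\|^2$, while $\E h^4\le C_{4,2}(\E h^2)^2$ by hypothesis. For the last term of \eqref{eq:pair}, apply the fourth moment bound to $x$, and then, with Cauchy--Schwarz, to the coordinates of $A^\top Ux'$:
\[
\E(x^\top Ux')^4\le C_4\,\E\|A^\top Ux'\|^4\le C_4^2\big(\E\|A^\top Ux'\|^2\big)^2=C_4^2\|W\|_F^4\le C_4^2\|\Sigma\|^4 .
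\]
By the triangle inequality, \eqref{eq:pair} has $L^2$ norm at most $\sigma$ and $L^4$ norm at most $C_{4,2}^{1/4}\sigma$, as required.
\end{proof}

\section*{Open Questions}

Our estimator takes $n$ rounds, whereas the more elaborate algorithm of \cite{DKPP23} runs in almost linear time. Can one append many directions per round, and so use polylogarithmically many rounds, with an equally short analysis? We have also not tried to optimize the admissible noise rate. It would be interesting to know whether a version of \textsc{Damp} works for every fixed $\eta<1/2$.

\end{document}
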